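\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Strata of differentials realized by fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monodromy of a hyperbolic fibered knot is pseudo-Anosov, so it determines a stratum of quadratic differentials. We find, in every genus, which strata of holomorphic differentials come from knots in the three-sphere: they are the Abelian strata and the strata with a zero of odd order. Every connected component of every Abelian stratum occurs.

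We also show that in any closed oriented three-manifold, the interior singularities of a fibered knot of large genus can be prescribed freely. In particular, every such manifold contains a knot whose complement has a veering triangulation.
\end{abstract}

\maketitle

\section{Introduction}

The two invariant foliations of a pseudo-Anosov homeomorphism define a quadratic differential, and a singularity with $k+2$ prongs is a zero of order $k$. The first invariant of the homeomorphism is therefore a stratum. Masur and Smillie \cite{MS} determined which ones occur. On a closed surface of genus $g\geq 2$, every Abelian stratum $\HH(m_1,\dots,m_n)$ occurs, and so does every stratum $\QQ(k_1,\dots,k_n)$ of holomorphic quadratic differentials that are not squares, except for $\QQ(4)$ and $\QQ(3,1)$, which are empty.

Hyperbolic fibered knots are a classical source of pseudo-Anosov maps \cite{Th2}. They exist in every closed oriented three-manifold \cite{So}, and every contact structure is supported by one \cite{CH}. Fixing the ambient manifold puts strong restrictions on the monodromy. In $S^3$, for instance, its fractional Dehn twist coefficient is $0$ or $\pm 1/n$ with $n\geq 2$ \cite{Ga,KR}. The possible characteristic polynomials on homology were found by Burde \cite{Bu}. Much less is known about the singularities. Plumbings along trees give examples with a single singularity, and a stratum by stratum study in genus two was used to show that the cinquefoil is the only L-space knot of that genus \cite{BHS,FRW}. As far as we know, the analogue of the theorem of Masur and Smillie for fibered knots has remained open. It is the subject of this paper.

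The \emph{closed monodromy} of a fibered knot is the mapping class obtained by collapsing the boundary of the fiber to a point. We call this point the \emph{binding point}, and we call the other singularities \emph{interior}. We say that the knot \emph{lies in} a stratum, or in a component of a stratum, if its closed monodromy is pseudo-Anosov and its differential belongs there. The order of a zero always refers to the quadratic differential, so the zeroes in $\HH(m_1,\dots,m_n)$ have orders $2m_i$.

We begin with the three-sphere.

\begin{theorem}\label{MT:sphere}
Let $g\geq 2$, and consider strata of holomorphic differentials of genus $g$.
\begin{itemize}
\item Infinitely many hyperbolic fibered knots in $S^3$ lie in each connected component of each stratum $\HH(m_1,\dots,m_n)$.
\item If $\QQ(k_1,\dots,k_n)$ is nonempty and some $k_i$ is odd, then infinitely many hyperbolic fibered knots in $S^3$ lie in it.
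\item If all the $k_i$ are even, then no fibered knot in $S^3$ lies in $\QQ(k_1,\dots,k_n)$.
\end{itemize}
In the first two cases the fibers can be taken to be plumbings of Hopf bands. Except possibly in $\QQ(2,1,1)$, the binding point can be placed at any prescribed zero of order at least two.
\end{theorem}

When all the $m_i$ are even, the spin parity of the component is the Arf invariant of the knot (Lemma~\ref{lem:obstruction}). We do not treat binding points with one or two prongs. For the disconnected strata $\QQ(k_1,\dots,k_n)$ (see \cite{La}), we do not determine which components occur.

In a general manifold the genus must be large, and then there is no constraint on the interior singularities.

\begin{theorem}\label{MT:all}
Let $M$ be a closed connected oriented three-manifold, and let $p_1,\dots,p_r\geq 3$ be integers, with $r\geq 0$. For every large enough $g$, there is a hyperbolic fibered knot of genus $g$ in $M$ whose monodromy has exactly $r$ interior singularities, with $p_1,\dots,p_r$ prongs. If all the $p_i$ are even, its foliations can be taken orientable.
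\end{theorem}

A pseudo-Anosov mapping torus that is punctured at all its singularities has a layered veering triangulation \cite{Ag}. So the case $r=0$ has the following consequence.

\begin{corollary}
Every closed connected oriented three-manifold is a Dehn filling of a one-cusped manifold with a layered veering triangulation.
\end{corollary}

The proofs rest on products of Dehn twists that preserve a cone field on a flat surface. This idea goes back to the constructions of Thurston \cite{Th1} and Penner \cite{Pe}. Twists along closed geodesics, and the role of the order of the slopes at their crossings, appear in the work of Tsang \cite{Ts}. The difficulty here is that a plumbing in $S^3$ allows only $2g$ twists, each used once, however many zeroes there are. We deal with this by making the last curve very long.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} collects the known facts that we use.
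\item Section~\ref{sec:criterion} gives a criterion for a map to be pseudo-Anosov in a prescribed component.
\item Section~\ref{sec:surgeries} builds flat surfaces with two cylinders in all the relevant strata.
\item Section~\ref{sec:sphere} describes the obstruction, turns these surfaces into knots, and proves Theorem~\ref{MT:sphere}.
\item Section~\ref{sec:all} proves Theorem~\ref{MT:all}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Flat surfaces}\label{sec:flat}
A \emph{flat surface} $X$ is a closed Riemann surface with a nonzero holomorphic quadratic differential. Away from the zeroes it has coordinates $(x,y)$, defined up to translation and a simultaneous change of sign. So slopes are well defined. We fix a finite nonempty set $\Sigma$ containing the zeroes. A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly at its endpoints. If a direction has no saddle connection, every infinite half-leaf in that direction is dense. This remains true if simple poles are allowed in $\Sigma$.

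We say that $X$ is \emph{vertically periodic} if it is a union of vertical cylinders. The vertical saddle connections then form a ribbon graph $\Gamma$, whose boundary components are paired by the cylinders. These data form the \emph{diagram} of $X$. To recover $X$ one chooses a width and a twist for each cylinder, and positive edge lengths such that paired boundary components have equal length. These parameters vary in a convex set. Hence surfaces with the same diagram are in the same component of the same stratum.

\subsection{Measured foliations}\label{sec:mf}
We use the following standard facts on a closed surface with a marked set $\Sigma$.
\begin{itemize}
\item A mapping class with no periodic essential curve is pseudo-Anosov. If $f$ is pseudo-Anosov with stretch factor $\lambda$, and $F$ is a measured foliation that is not a multiple of the one contracted by $f$, then $\lambda^{-n}f^n(F)$ converges to a nonzero multiple of the expanded one \cite{FLP}.
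\item Taking horizontal and vertical foliations is a homeomorphism from the space of marked quadratic differentials, with at most simple poles on $\Sigma$, to the space of filling pairs of measured foliations \cite{GM}.
\end{itemize}

\subsection{Components of Abelian strata}
We need the following part of the work of Kontsevich and Zorich \cite{KZ}. For the last item see also \cite{Zo}.

\begin{theorem}\label{th:KZ}
Let $g\geq 2$.
\begin{enumerate}
\item The strata $\HH(2g-2)$ and $\HH(g-1,g-1)$ each have one hyperelliptic component, and the other strata have none. Every hyperelliptic surface in $\HH(2g-2)$ is in the hyperelliptic component.
\item In genus two there is no other component. For $g\geq 3$, a stratum with some odd $m_i$ has exactly one nonhyperelliptic component. If all the $m_i$ are even, the nonhyperelliptic components are distinguished by the spin parity. Both parities occur if $g\geq4$, and only the odd one if $g=3$.
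\item Every component of $\HH(2g-2)$ contains a surface obtained by bubbling a handle on a surface of $\HH(2g-4)$.
\item Every component contains a surface made of one vertical cylinder.
\end{enumerate}
\end{theorem}

Here $\HH(0)$ is the stratum of tori with a marked point. Bubbling is described in Section~\ref{sec:bubble}.

\subsection{Hopf plumbing}\label{sec:hopf}
Let $(S,h)$ be an open book of $M$. Attach a handle to $S$, keeping the surface oriented, and let $c$ be a simple closed curve that crosses the co-core of the handle once. Composing $h$ with a left or right Dehn twist $T_c^{\pm1}$ gives another open book of $M$ \cite{St}. This is \emph{Hopf plumbing}. The twist can be inserted anywhere in a factorization $h=h_1h_2$ supported in $S$. Indeed $h_1T_c^{\pm1}h_2=T_{h_1(c)}^{\pm1}h$, and $h_1(c)$ also crosses the co-core once.

\begin{lemma}\label{lem:plumbing}
Let $S$ have genus $g$ and one boundary component. Let $\alpha_1,\dots,\alpha_{2g}$ be disjoint arcs that cut $S$ into a disc. Let $c_1,\dots,c_{2g}$ be simple closed curves such that $c_i$ crosses $\alpha_i$ once and misses $\alpha_j$ for $j>i$. Then the product of the $T_{c_i}^{\pm1}$, with any signs and in any order, is the monodromy of a fibered knot in $S^3$.
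\end{lemma}

\begin{proof}
The curves $c_1,\dots,c_i$ lie in the surface cut along $\alpha_{i+1},\dots,\alpha_{2g}$. Start from the disc with the identity map, which is an open book of $S^3$. Reglue the arcs one after the other, inserting $T_{c_i}^{\pm1}$ at step $i$. Each step is a Hopf plumbing.
\end{proof}

\section{Pseudo-Anosov maps in a prescribed component}\label{sec:criterion}

Let $(X,\Sigma)$ be a flat surface. Arcs are piecewise linear, with interior disjoint from $\Sigma$. An arc is \emph{increasing} if, in a chart continued along it, both $x$ and $y$ are nondecreasing. It is \emph{decreasing} if $x$ is nondecreasing and $y$ is nonincreasing. We write $\|u\|=\int_u |dx|+|dy|$.

\begin{definition}
A piecewise affine homeomorphism $f$ of $X$ that fixes $\Sigma$ pointwise is \emph{positive} if, near each point of $X\setminus\Sigma$ and in suitable charts, all its derivatives are matrices of $SL_2(\mathbb R)$ with nonnegative entries.

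It is \emph{growing} if moreover
$$\|f^n(u)\|+\|f^{-n}(v)\|\longrightarrow\infty \qquad (n\to\infty)$$
uniformly over all homotopically nontrivial paths $uv$ from $\Sigma$ to $\Sigma$, with $u$ increasing and $v$ decreasing. One of the two arcs may be a point.
\end{definition}

A positive map preserves increasing arcs, and its inverse preserves decreasing arcs.

\begin{proposition}\label{prop:criterion}
Let $X$ be vertically periodic, and let $f$ be positive and growing. Then $f$ is isotopic relative to $\Sigma$ to a pseudo-Anosov map. The flat structure of this map has the same cone angle as $X$ at each point of $\Sigma$, has no other singularity, and is in the same component as $X$.
\end{proposition}

\begin{proof}
Let $F^+$ and $F^-$ be the foliations of slopes $1$ and $-1$, with measures $|dy-dx|$ and $|dy+dx|$. For $n\geq0$, the leaves of $f^n(F^+)$ have finite positive slopes, and those of $f^{-n}(F^-)$ have finite negative slopes. So these foliations are transverse. They are the horizontal and vertical foliations of a flat structure $Y_n$ with the same cone angles as $X$.

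We claim that the shortest saddle connection of $Y_n$ has length tending to infinity. Choose one that minimizes the sum of its width and its height. It is the diagonal of an immersed rectangle, possibly degenerate, that contains no other point of $\Sigma$. So it is homotopic to a path $uv$ along two sides, where $u$ is in a leaf of $f^n(F^+)$ and $v$ is in a leaf of $f^{-n}(F^-)$. In $X$, the arc $u$ is increasing and $v$ is decreasing. The width of the rectangle is the $F^-$-measure of $f^n(u)$, which equals $\|f^n(u)\|$. Likewise its height is $\|f^{-n}(v)\|$. The claim follows since $f$ is growing.

An essential curve $\beta$ in $X\setminus\Sigma$ tightens in $Y_n$ to a chain of saddle connections. The sum of their widths and heights is
$$i(f^{-n}(\beta),F^+)+i(f^n(\beta),F^-).$$
This would be bounded if $\beta$ were periodic. Hence the class of $f$ is pseudo-Anosov, with some stretch factor $\lambda$.

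By the claim, the area $i(f^{2n}(F^+),F^-)$ of $Y_n$ tends to infinity. So $F^+$ is not contracted by $f$, and $F^-$ is not contracted by $f^{-1}$. By Section~\ref{sec:mf}, the surfaces $\lambda^{-n}Y_n$ converge, as marked differentials, to a flat structure $Y$ of the pseudo-Anosov map. The $Y_n$ all have the same divisor, supported on the marked set $\Sigma$. Therefore $Y$ has this divisor too, and it is in the same component as $Y_n$ for large $n$.

It remains to join $Y_n$ to $X$. Put $G=f^{2n}(F^+)$, so that $Y_n$ is isomorphic to the surface defined by $(G,F^-)$. The foliation $G$ is transverse to $|dx+t\,dy|$ for all $t\in[0,1]$. This gives a path in the stratum from $Y_n$ to the surface defined by $(G,|dx|)$. The latter has the same diagram as $X$.
\end{proof}

The next proposition supplies the maps used for $S^3$.

\begin{proposition}\label{prop:slopes}
Let $X$ be vertically periodic, and assume that the ratio $N$ of circumference to width is the same for all vertical cylinders. Let $T$ be the product of the left twists along these cylinders. Let $\gamma_1,\dots,\gamma_m$ be simple closed geodesics in $X\setminus \Sigma$, with slopes
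$$N>s_1\geq s_2\geq\dots\geq s_m>0,$$
and let $D_i$ be the right twist along $\gamma_i$. If every vertical saddle connection is crossed by some $\gamma_i$, then $D_m\cdots D_1T$ has a positive and growing representative.
\end{proposition}

\begin{proof}
Represent $T$ by the affine map that is the identity on $\Gamma$ and has derivative $(a,b)\mapsto(a,b+Na)$. Move the $\gamma_i$ parallel to themselves so that no two of them meet on $\Gamma$. Represent $D_i$ by the linear shear of a thin flat annulus $A_i$ around $\gamma_i$, where the sets $A_i\cap\Gamma$ are pairwise disjoint. On $A_i$ its derivative is
$$(a,b)\mapsto (a,b)+\kappa_i(b-s_ia)(1,s_i),\qquad \kappa_i>0.$$
Let $f=D_m\cdots D_1T$.

Follow a vector $(a,b)$ with $a,b\geq0$. After $T$, each form $dy-s_i\,dx$ takes a value at least $b$ on it. Adding a nonnegative multiple of $(1,s_j)$ with $j<i$ does not decrease this value. By induction, each $D_i$ adds a nonnegative multiple of $(1,s_i)$. The coefficient is at least $\kappa_ib$ if the base point is in $A_i$ at that moment. So $f$ is positive, and the image $(a',b')$ satisfies
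\begin{equation}\label{eq:growth}
a'\geq a,\qquad b'\geq b+Na,
\end{equation}
with $a'\geq a+\kappa_ib$ whenever the shear $D_i$ acts.

Now follow $(a,-b)$, with $a,b\geq 0$, under $f^{-1}=T^{-1}D_1^{-1}\cdots D_m^{-1}$. The same argument, with the forms $s_i\,dx-dy$, shows that $D_i^{-1}$ adds $t_i(1,s_i)$ with $t_i\geq0$, and that $t_i\geq\kappa_ib$ whenever this shear acts. The image is $(a',-b')$, where
$$a'=a+\sum_i t_i,\qquad b'=b+Na+\sum_i(N-s_i)t_i.$$
So the same inequalities hold.

Choose $\rho>0$ very small compared with the widths of the annuli and with the distances between the sets $A_i\cap\Gamma$. Let $uv$ be a nontrivial path as in the definition. Assume first that $\int_{uv}|dx|<\rho$. Then $uv$ stays within distance $\rho$ of $\Gamma$. It is nontrivial and every edge of $\Gamma$ is crossed by an annulus, so it crosses some $A_i$ from one side to the other. The part of $uv$ in the middle third of $A_i$ then has $\int|dy|\geq\rho$. The map $T$ moves the points of this part by at most $N\rho$, so they stay in $A_i$ and outside the other annuli. Hence the $i$-th shear acts on them, both in $f$ and in $f^{-1}$. It follows that, with or without our assumption,
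$$\int_{f(u)}|dx|+\int_{f^{-1}(v)}|dx|\geq\rho':=\rho\min(1,\kappa_1,\dots,\kappa_m).$$
By \eqref{eq:growth}, we get $\|f^{n+1}(u)\|+\|f^{-n-1}(v)\|\geq nN\rho'$.
\end{proof}

\section{Some elementary surgeries}\label{sec:surgeries}

In this section and the next, $\Sigma$ is the set of zeroes. We consider diagrams with two cylinders: a cylinder $B$, and a second one that we call the \emph{handle}. The boundary components of the handle are single edges $\delta'$ and $\delta''$, and both of them are also on the boundary of $B$.

Every other edge appears twice on $\partial B$. It has type $O$ if it appears once on each side, type $L$ if it appears twice on the left, and type $R$ if it appears twice on the right. The handle has a type too, defined in the same way by the positions of $\delta'$ and $\delta''$. These two edges are not given a type themselves.

\begin{definition}
Such a diagram is \emph{good} if $\Gamma$ has a spanning tree $\Theta$ containing all the edges of types $L$ and $R$, and one of the following holds.
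\begin{enumerate}
\item[(a)] The handle has type $O$, and there is no edge of type $L$ or $R$.
\item[(b)] The handle has type $O$, and there are edges of both types $L$ and $R$.
\item[(c)] The handle has type $L$, there is no edge of type $L$, and there is exactly one edge of type $R$.
\end{enumerate}
The \emph{root} of the diagram is the vertex of the loop $\delta''$.
\end{definition}

In each case there are positive edge lengths for which the two sides of $B$ are equally long. So a good diagram is the diagram of a flat surface. We construct good diagrams with the two surgeries of \cite{KZ}, which we also allow to create edges and handles of types $L$ and $R$.

\subsection{Bubbling a handle}\label{sec:bubble}
Start from a surface in $\HH(2g-4)$ made of one vertical cylinder $B$. Its graph has one vertex, with $4g-6$ half-edges. The corners between them are alternately on the left and on the right side of $B$. Insert in a left corner a loop $\delta''$ whose two half-edges are adjacent. Insert a second such loop $\delta'$ in any corner of $B$, and join the two loops by a cylinder.

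When $\delta'$ is on the right, this is the surgery of Theorem~\ref{th:KZ}(3). Every component of $\HH(2g-2)$ contains a diagram of this form. Indeed, a small handle can be carried along any path in $\HH(2g-4)$ and turned until it is vertical, so we may combine items (3) and (4).

Put $k=4g-4$. Apart from those of $\delta''$, the vertex now has $k$ half-edges. Number the gaps between and around them $0,1,\dots,k$ in cyclic order, so that the gaps $0$ and $k$ are next to $\delta''$. Let $j_0$ be the gap inside the loop $\delta'$. Every other gap is a corner of $B$, on the left if its number is even and on the right if it is odd. The handle has type $O$ if $j_0$ is even, and type $L$ if $j_0$ is odd. By choosing where to put $\delta'$, we can give $j_0$ any value in $\{1,\dots,k-1\}$.

\subsection{Breaking up the zero}
Let $i<j$ be two gaps different from $j_0$. To \emph{split along} $[i,j]$ is to move the $j-i$ half-edges between these gaps to a new vertex, and to join the two vertices by a new edge. The sides of the new edge are inserted in the gaps $i$ and $j$. So it has type $L$ if $i$ and $j$ are even, type $R$ if they are odd, and type $O$ otherwise.

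Let $k_1+\dots+k_n=k$ with all $k_r\geq1$, and put $J_r=k_1+\dots+k_r$. Split along nested intervals $I_1\subset\dots\subset I_{n-1}$, where $I_r$ has length $J_r+1$. This produces vertices of valences $k_1+2,\dots,k_n+2$, that is, zeroes of orders $k_1,\dots,k_n$. The last one is the root. The new edges form a spanning tree $\Theta$, and no old edge has type $L$ or $R$.

\subsection{Existence of good diagrams}

\begin{proposition}\label{prop:diagrams}
Let $g\geq2$. There is a good diagram in every component of every Abelian stratum, and in every nonempty stratum $\QQ(k_1,\dots,k_n)$ with some odd $k_i$. Except possibly in $\QQ(2,1,1)$, the root can be any prescribed zero of order at least two.
\end{proposition}

\begin{proof}
Number the zeroes so that the desired root comes last.

\emph{Case 1: Abelian strata.}
Take a diagram of Section~\ref{sec:bubble} in any component $\mathcal C_0$ of $\HH(2g-2)$, so that $j_0$ is even. Let $I_r=[0,J_r+1]$. All the $J_r$ are even. So the endpoints avoid $j_0$, the new edges have type $O$, and (a) holds.

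Shrinking the new edges shows that the component we obtain has a point of $\mathcal C_0$ in its closure. The spin parity, when defined, is preserved in this limit, and a limit of hyperelliptic surfaces is hyperelliptic. By Theorem~\ref{th:KZ}, we obtain every nonhyperelliptic component by letting $\mathcal C_0$ range over the nonhyperelliptic components of $\HH(2g-2)$.

For the hyperelliptic component of $\HH(2g-2)$ there is nothing to split. For that of $\HH(g-1,g-1)$, take $\mathcal C_0$ hyperelliptic. The interval $[0,2g-1]$ divides the $4g-2$ half-edges into two equal groups, which are exchanged by the hyperelliptic involution. So the involution extends to the new surface, where it exchanges the two zeroes.

\emph{Case 2: at least four zeroes of odd order.}
Take $j_0=2$. Let $r_0$ be the first index for which $J_r$ is odd. Put
$$I_r=[1,J_r+2]\ \text{ for } r\leq r_0,\qquad I_r=[0,J_r+1]\ \text{ for } r>r_0.$$
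These intervals are nested, are contained in $[0,k]$, and do not end at $2$. The edge given by $I_{r_0}$ has type $R$. If $r$ is the index of the third zero of odd order, then $r\leq n-1$ and the edge given by $I_r$ has type $L$. So (b) holds.

\emph{Case 3: two zeroes of odd order, and $g\geq3$.}
There is a zero of order at least two, and we may take any such zero as the root. Number the zeroes so that the two odd ones are consecutive. Then exactly one $J_r$ is odd. Let $I_r=[1,J_r+2]$, which is contained in $[0,k]$ since $k_n\geq 2$. One new edge has type $R$, and the others have type $O$. Only two odd gaps are endpoints of intervals. Since $k\geq8$, we can take $j_0$ to be another odd gap. So (c) holds.

\emph{Case 4: two zeroes of odd order, and $g=2$.}
The only nonempty stratum is $\QQ(2,1,1)$. Take $j_0=2$, $I_1=[1,3]$ and $I_2=[0,4]$. The orders are $1,2,1$, and (b) holds.
\end{proof}

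\section{Knots in the three-sphere}\label{sec:sphere}

\subsection{A topological obstruction}

\begin{lemma}\label{lem:obstruction}
Let $K\subset S^3$ be a fibered knot with pseudo-Anosov closed monodromy $f$. If all the zeroes have even order, then the foliations are orientable. If $K$ lies in $\HH(m_1,\dots,m_n)$ and all the $m_i$ are even, then the spin parity is the Arf invariant of $K$.
\end{lemma}

\begin{proof}
Let $X$ be the closed surface. The Alexander polynomial of $K$ takes the value $\pm1$ at $1$, so $f$ fixes no nonzero class in $H^1(X;\ZZ/2)$.

If all the orders are even, the linear holonomy around each zero is trivial. So the holonomy is a class in $H^1(X;\ZZ/2)$. It is fixed by $f$, hence it vanishes, and the foliations are orientable.

In the second situation, the spin structure defines a quadratic refinement of the intersection form on $H_1(X;\ZZ/2)$, whose Arf invariant is the parity \cite{Jo}. The Seifert form modulo $2$ is another refinement, whose Arf invariant is that of $K$. Both are preserved by $f$. Their difference is a fixed class in $H^1(X;\ZZ/2)$, so they are equal.
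\end{proof}

\subsection{From a good diagram to a knot}

\begin{proposition}\label{prop:knot}
If a component of a stratum contains a good diagram, then infinitely many hyperbolic fibered knots in $S^3$ lie in it. Their fibers are plumbings of Hopf bands, and their binding point is the root.
\end{proposition}

\begin{proof}
\emph{Step 1: the flat surface.}
Give $\delta'$ and $\delta''$ a small length $\varepsilon$. In case (c), the edge of type $R$ must also have length $\varepsilon$. All the other edges can be given positive lengths independent of $\varepsilon$. Give $B$ width $1$, let $N$ be its circumference, and give the handle width $\varepsilon/N$. The twist of the handle will be chosen in Step~2.

Let $W_\varepsilon$ be the complement of the open handle. As $\varepsilon\to0$, it converges to a closed connected surface $W_0$, made of the cylinder $B$ glued along the long edges. This surface may have simple poles. We mark all its vertices, including the limits of the short edges.

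Let $a$ be an edge outside $\Theta\cup\delta'\cup\delta''$. It has type $O$. So a segment across $B$ that joins the midpoints of its two copies closes up to a geodesic $\gamma_a$. For a generic twist of $B$, all these segments can be chosen with slopes in $(0,N)$ on $W_0$, and hence for small $\varepsilon$.

Fix a sequence of values of $\varepsilon$ tending to $0$. Choose $s>0$ smaller than the limiting slopes of the $\gamma_a$, and such that neither $W_0$ nor any of these $W_\varepsilon$ contains a saddle connection of slope $s$. The last condition excludes only countably many values.

\emph{Step 2: a long curve.}
We claim that some leaf of slope $s$ in $W_\varepsilon$ goes from $\delta'$ to $\delta''$ without meeting a zero. By Poincar\'e recurrence, the leaves that start on $\delta'$ form finitely many bands, each of which ends on $\delta'$ or on $\delta''$. Assume that they all end on $\delta'$, and let $Z$ be the closure of their union. Then $Z$ contains a neighborhood of the interior of $\delta'$, and it misses the interior of $\delta''$. Since $W_\varepsilon\setminus\Sigma$ is connected, $Z$ has a nonempty frontier there. This frontier is a union of leaves, has finite length, and does not reach $\delta'$ or $\delta''$. So it contains a saddle connection or a closed leaf. A closed leaf lies in a cylinder bounded by saddle connections. This contradicts the choice of $s$, and the claim follows.

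Choose the twist of the handle so that this leaf closes up after crossing the handle once. We obtain a flat surface $X$ with the given diagram, and a closed geodesic $\gamma$ of slope $s$ that crosses $\delta'$ and $\delta''$ once each.

On $W_0$, consider the ray of slope $s$ that enters $B$ at the limit of $\delta'$. It is infinite and dense. As $\varepsilon\to0$, the curve $\gamma$ follows longer and longer initial segments of this ray. So for small $\varepsilon$ it crosses every long edge, and the number $q$ of times that it crosses $B$ tends to infinity.

In case (c), passing through the handle reverses the direction in which $\gamma$ crosses $B$. Only the edge of type $R$ can reverse it again, so $\gamma$ crosses this edge too. In all cases, $\gamma$ crosses every vertical saddle connection.

\emph{Step 3: the monodromy.}
Let $c$ and $d$ be the core curves of $B$ and of the handle. Let $f$ be the map obtained by performing first the left twists along $c$ and $d$, then the right twists along the $\gamma_a$ in order of decreasing slope, and finally the right twist along $\gamma$. By Propositions~\ref{prop:slopes} and~\ref{prop:criterion}, it is isotopic relative to $\Sigma$ to a pseudo-Anosov map in the component of $X$. Every point of $\Sigma$ has at least three prongs. So the map is still pseudo-Anosov when only the root $p$ is marked, or when no point is marked.

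\emph{Step 4: the ambient manifold.}
Let $S$ be the complement of a small disc around $p$. To the curves $c,(\gamma_a)_a,d,\gamma$, in this order, associate the following arcs: an arc across $B$ between two vertices, the edges $a$, an arc across the handle between two vertices, and $\delta''$. The last one is a loop at $p$. Extend the others to $p$ inside a thin neighborhood of the tree $\Theta$, keeping all the arcs disjoint.

After $\Theta$ is collapsed, the complement of these arcs consists of two rectangles glued along $\delta'$. So they cut $S$ into a disc, and there are $2g$ of them. The curves $c$, $\gamma_a$ and $d$ miss $\Theta$. Each of them therefore crosses its own arc once and misses all the later arcs. The last curve $\gamma$ crosses $\delta''$ once. By Lemma~\ref{lem:plumbing}, $f$ is the monodromy of a fibered knot in $S^3$. The knot is hyperbolic by \cite{Th2}.

\emph{Step 5: infinitely many knots.}
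It is enough to show that the stretch factor of $f$ is at least $q^2$. Let $\alpha$ be a forward iterate of some $\gamma_a$ under the piecewise affine representative of $f$. All its slopes are in $(s,\infty)$. It is transverse to the vertical foliation, so it meets $c$ exactly $i(\alpha,c)$ times.

Count a crossing of a curve with $\gamma$ positively if the curve has the larger slope, and negatively otherwise. This count is half of a homological intersection number on the orientation double cover, so it changes by the usual formula under Dehn twists. For $\alpha$ it is nonnegative. The twist along $c$ adds $q\,i(\alpha,c)$, and the twists along $d$ and the $\gamma_a$ add nonnegative amounts. Each crossing then makes the last twist insert a copy of $\gamma$. Hence $i(f(\alpha),c)\geq q^2\,i(\alpha,c)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{MT:sphere}}
The third item is part of Lemma~\ref{lem:obstruction}. The other assertions follow from Propositions~\ref{prop:diagrams} and~\ref{prop:knot}. \qed

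\section{Knots in arbitrary manifolds}\label{sec:all}

\subsection{Framed open books}
A \emph{framing} of a surface $S$ with boundary is a homotopy class of nowhere zero vector fields. A nonseparating simple closed curve is \emph{admissible} if its winding number is zero. When $\partial S$ is connected, the map $H^1(S,\partial S;\ZZ)\to H^1(S;\ZZ)$ is an isomorphism. So a mapping class that preserves a framing also preserves it relative to the boundary. We use two results for such a surface.
\begin{itemize}
\item In genus at least two, framings with the same Arf invariant differ by a mapping class \cite{Ka}.
\item Assume that the genus is at least five. Take admissible curves that meet pairwise at most once, such that $S$ deformation retracts onto their union and their intersection graph is a tree containing the Dynkin diagram $E_6$. Then their twists generate the stabilizer of the framing \cite[Theorem~B]{CS}.
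\end{itemize}
The second result is used in a similar way, for Birkhoff sections of Anosov flows, in \cite{BST}.

\begin{lemma}\label{lem:framed}
The manifold $M$ has an open book $(S,h)$ with connected binding and the following properties. The page $S$ is a thin neighborhood of a union of closed geodesics of slopes $1/2$ and $2$ in a square-tiled translation surface, disjoint from the zeroes. The monodromy is a product $T_{K_m}^{\pm1}\cdots T_{K_1}^{\pm1}$, with $m\geq1$, where each $K_j$ is one of these geodesics.
\end{lemma}

\begin{proof}
Every oriented plane field on $M$ is homotopic to the plane field of an open book with connected binding, and Hopf plumbing does not change its Euler class (see \cite{GG}). Since $M$ is parallelizable, it has such an open book $(S,h)$ whose plane field is a trivial bundle. After plumbing, we may assume that the genus $g_0$ of $S$ is odd and at least five. Away from the binding the plane field is tangent to the pages. So a nowhere zero section of it gives a framing of $S$ that is preserved by $h$.

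Consider a path with $2g_0-1$ vertices, and attach an extra leaf at the vertex number $2j+1$, where $j=1$ or $2$. This tree contains $E_6$ and has a perfect matching. Plumbing annuli according to it therefore gives a surface of genus $g_0$ with one boundary component. Take the framing for which all the core curves are admissible. Its quadratic form is $1$ on each of them. Splitting off a leaf and its neighbor repeatedly, we find that its Arf invariant is
$$1+\lfloor j/2\rfloor+\lfloor (g_0-1-j)/2\rfloor \mod 2.$$
Since $g_0$ is odd, the two values of $j$ give different invariants. By the two results above, $h$ is a product of twists along the curves of one of these configurations.

Now take one unit square for each edge of the tree, and glue the squares so that the curves of the two colors become horizontal and vertical closed geodesics \cite{Th1}. As the graph is a tree, all the gluings can be made by translations. Applying the matrix $\mat{2}{1}{1}{2}$ gives the required surface.
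\end{proof}

\subsection{Closing rows and columns}\label{sec:rows}
Subdivide the squares of Lemma~\ref{lem:framed} by a very fine grid, cutting each side into a number of parts divisible by $m$. From now on the small squares have side $1$. The coordinates $x$ and $y$ are then well defined modulo $m$.

Take two thin regular neighborhoods of the union of the geodesics, one inside the interior of the other. If the grid is fine enough, we can take for $S$ a union of small squares that lies between them. It contains no closed horizontal or vertical line. So all its rows and columns of squares are strips with two ends on $\partial S$. A row or a column has a \emph{class} in $\{1,\dots,m\}$, given by its coordinate modulo $m$. If the grid is fine enough, $S$ contains all points within distance $10m$ of the geodesics.

For each $i\leq r$, form a disc from $2p_i$ squares arranged around a common vertex, which has cone angle $p_i\pi$. Attach this disc to $S$ along one boundary edge, matching vertical directions. Call the result $P$. It is homeomorphic to $S$, and its rows and columns are still strips. Those that do not meet $S$ are given arbitrary classes.

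Glue together the two ends of each row, and the two ends of each column. We obtain a closed, vertically periodic flat surface $X$. It is a translation surface if all the $p_i$ are even. Let $\Sigma_0\subset X$ be the image of the vertices on $\partial P$.

The complement of a small neighborhood of $\Sigma_0$ is obtained from $P$ by attaching one handle for each row and each column. The co-core of the handle is the glued edge. The core curve of that row or column crosses it once, and the other core curves miss it. So by Section~\ref{sec:hopf}, inserting into $h$ one twist for each row and each column, in any positions, gives an open book of $M$. Its binding components correspond to the points of $\Sigma_0$.

We can adjust $\Sigma_0$ by attaching one more square to $P$ along a boundary edge $e$. In $X$, this slits $e$ open and inserts a square whose two remaining sides are glued together. It adds one handle to the page. If the endpoints of $e$ are distinct in $\Sigma_0$, they become one point. If they coincide, this point splits into two. Since $\partial P$ is connected, we can repeat the first move until $\Sigma_0$ is a single point. A splitting followed by a merging then raises the genus by one. So we may assume that $\Sigma_0=\{p\}$, and that $X$ has any given large genus $g$.

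Let $\Sigma$ consist of $p$ and the $r$ cone points.

\subsection{Proof of Theorem~\ref{MT:all}}
Let $R_j$ be the product of the right twists along the rows of class $j$, and $C_j$ the product of the left twists along the columns of class $j$. Represent each twist by the linear shear of the whole cylinder. On a row or a column of length $\ell$, the derivative is $\mat{1}{\ell}{0}{1}$ or $\mat{1}{0}{\ell}{1}$ respectively.

Assume that the $j$-th factor of $h$ is a left twist. Locally $K_j$ is a line $x=x_0+\mu y$, with $\mu\in\{1/2,2\}$. Let $\varphi(y)$ be a continuous function with derivative $m$ on the rows of class $j$ and derivative $0$ elsewhere, such that $|\varphi(y)-y|\leq m$. The function $\varphi(y)-y$ has period $m$. So a horizontal isotopy moves $K_j$ to the simple closed staircase curve
$$x=x_0+\mu\varphi(y).$$

Put $\xi=x-x_0-\mu\varphi(y)$. Represent the twist along this curve by the map
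$$E_j:(\xi,y)\mapsto(\xi,y+\kappa\xi)$$
on a thin annulus $0\leq\xi\leq\eta$, for the appropriate $\kappa>0$. At a point of height $y$ whose image has height $y'$, its derivative in the flat coordinates is
$$\begin{pmatrix}1&\mu\varphi'(y')\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \kappa&1\end{pmatrix}
\begin{pmatrix}1&-\mu\varphi'(y)\\0&1\end{pmatrix}.$$
The last factor is nontrivial only on rows of class $j$. Those that meet the annulus have length $\ell\geq 2m\geq\mu m$. In the composition $E_jR_j$, this factor combines with the derivative of $R_j$ to give $\mat{1}{\ell-\mu m}{0}{1}$, which is nonnegative. We put $f_j=C_jE_jR_j$.

If the $j$-th factor of $h$ is a right twist, we exchange the roles of $x$ and $y$ in the definition of $E_j$, and we put $f_j=R_jE_jC_j$.

Let $f=f_m\cdots f_1$. Each row and each column is twisted exactly once. So by Section~\ref{sec:rows}, $f$ is the monodromy of a fibered knot of genus $g$ in $M$, with binding point $p$. Every derivative of $f$ is a product of matrices $\mat{1}{t}{0}{1}$ and $\mat{1}{0}{t}{1}$ with $t\geq0$. Hence $f$ is positive, it does not shorten increasing arcs, and $f^{-1}$ does not shorten decreasing arcs.

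We check that $f$ is growing. An increasing arc $u$ that starts at a point of $\Sigma$ begins in a square, which we view as $[0,1]^2$ with that point at the origin. Near this corner only two of the twists act, namely those along the row and the column of the square. Both are linear there, and all the entries of their product are at least $1$. So there is $\rho>0$, independent of $u$, such that
$$\|f(u)\|\geq\|u\|+\min(\|u\|,\rho).$$
The same holds for $f^{-1}$ and decreasing arcs with an endpoint in $\Sigma$. A nontrivial path $uv$ from $\Sigma$ to $\Sigma$ satisfies $\|u\|+\|v\|\geq1$. Therefore
$$\|f^n(u)\|+\|f^{-n}(v)\|\geq n\min(1/2,\rho).$$

By Proposition~\ref{prop:criterion}, $f$ is isotopic relative to $\Sigma$ to a pseudo-Anosov map with the same cone angles as $X$. Its singularities other than $p$ are the $r$ cone points, which have $p_1,\dots,p_r\geq3$ prongs. So it is still pseudo-Anosov when only $p$ is marked, and the knot is hyperbolic. If all the $p_i$ are even, then $X$ is in an Abelian stratum, and the foliations are orientable. \qed

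\end{document}
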